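\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Det}{\mathrm{Det}}

\title{Repairable subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A locally checkable labeling problem is mendable if a hole in a partial solution can always be filled by changing labels within a bounded distance. Balliu, Hirvonen, Melnyk, Olivetti, Rybicki and Suomela showed that mendable problems are solvable in $O(\log^* n)$ rounds. They also showed that on paths and cycles, every problem of this complexity becomes mendable after adding local constraints. We prove this converse on the grids $\Z^d$ in all dimensions, and more generally on every infinite finitely generated group without nontrivial finite normal subgroups. No new labels are used. The assumption on the group cannot be dropped. As a consequence, on these groups every subshift of finite type that receives a continuous equivariant map from the free part of the full shift contains a nonempty strongly irreducible subshift of finite type. On $\Z^d$ it contains a contractible one.
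\end{abstract}

\section{Introduction}

Let $G$ be an infinite finitely generated group, $B_r$ its ball of radius $r$, and $A$ a finite alphabet. A \emph{local rule} $\Pi$ of radius $r$ is a list of allowed patterns in $A^{B_r}$. A cell $g \in G$ is \emph{happy} in $x \in A^G$ if the pattern around $g$ is on the list. The configurations where all cells are happy are the \emph{solutions}, and they form a subshift of finite type (SFT) $X_\Pi$. In distributed computing, $\Pi$ is called a locally checkable labeling problem without inputs \cite{NaSt95}, posed on the edge-labeled Cayley graph of $G$.

We say $\Pi$ is \emph{locally solvable} if a solution can be computed by a block map from a coloring of $G$ in which nearby cells have distinct colors (Definition~\ref{def:Solvable}). This class has appeared in several fields. It consists of the problems solvable in $O(\log^* n)$ rounds in the deterministic LOCAL model \cite{ChKoPe19,Br17}. It also consists of the problems for which the free part of $\{0,1\}^G$ has a continuous equivariant map to $X_\Pi$ \cite{Be23}, which are studied on $\Z^d$ in \cite{GaJaKrSe25}.

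Some problems are locally solvable for an obvious reason, namely that one can fill in the cells greedily. For others the known algorithms are far from greedy. For example, proper $4$-coloring of $\Z^d$ is locally solvable for every $d$ \cite{HoScWi17,Br17,GaJaKrSe25}. Yet for $d \geq 3$ there are $4$-colorings that cannot be changed on any finite set \cite{AlBrChMaSp21}. It is natural to ask whether a greedy procedure is nevertheless always available, if one avoids the bad solutions.

\subsection{Mending and repairing}

The following definition, from \cite{BaHiMeOlRySu22}, makes the question precise. A \emph{partial labeling} is a map $\lambda : G \to A \cup \{\bot\}$, and the cells labeled $\bot$ are its \emph{holes}. It is \emph{accepted} by a rule of radius $r$ if every cell $g$ with no holes in $gB_r$ is happy.

\begin{definition}
A local rule is \emph{$t$-mendable} if for every accepted $\lambda$ and every $v \in G$, there is an accepted $\mu$ that agrees with $\lambda$ outside $vB_t$, has no hole at $v$, and has no holes other than those of $\lambda$. It is \emph{mendable} if it is $t$-mendable for some $t$.
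\end{definition}

A rule $\Pi'$ is a \emph{restriction} of $\Pi$ if it has the same alphabet and $X_{\Pi'} \subset X_\Pi$. Its radius may be larger. It is shown in \cite{BaHiMeOlRySu22} that mendable problems are solvable in $O(\log^* n)$ rounds, and thus so is every problem with a mendable restriction. The authors prove the converse on paths and cycles. To our knowledge the following has remained open, already on $\Z^2$.

\begin{question}
\label{q:Main}
Does every locally solvable problem have a mendable restriction?
\end{question}

It is essential that the alphabet stays the same. With extra labels, one could simply record the coloring from which the solution was computed. Without them, the solution itself has to carry enough information to mend it, and this information must be usable next to arbitrary garbage.

We work with a stronger property, which does not mention holes.

\begin{definition}
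A local rule is \emph{$t$-repairable} if for every $x \in A^G$ and $v \in G$, there is $x' \in A^G$ that agrees with $x$ outside $vB_t$, such that $v$ is happy in $x'$ and every cell that is happy in $x$ is happy in $x'$. It is \emph{repairable} if it is $t$-repairable for some $t$.
\end{definition}

\subsection{Results}

Our main result answers Question~\ref{q:Main} positively on all grids, on free groups, and indeed on all torsion-free groups.

\begin{theorem}
\label{thm:MainIntro}
Let $G$ be an infinite finitely generated group with no nontrivial finite normal subgroup. For a local rule $\Pi$ on $G$, the following are equivalent:
\begin{itemize}
\item $\Pi$ is locally solvable;
\item $\Pi$ has a mendable restriction;
\item $\Pi$ has a repairable restriction.
\end{itemize}
\end{theorem}

The proof is completed in Theorem~\ref{thm:Main}. The restriction we construct is repairable also on all sufficiently large tori and other quotients (Remark~\ref{rem:Tori}). On an arbitrary infinite finitely generated group, the construction works as soon as no nontrivial group element fixes all outputs of the algorithm (Theorem~\ref{thm:Faithful}). Some assumption of this kind is needed.

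\begin{theorem}
There is a central extension of $\Z^2$ by $\Z/2\Z$ on which some locally solvable rule has no mendable restriction.
\end{theorem}

See Theorem~\ref{thm:Counterexample}.

The main theorem has purely dynamical consequences. The outputs of a local algorithm form a strongly irreducible subshift, but in general it is only sofic. We can improve this to finite type, and obtain the finite extension property of \cite{BrMcPa18} and, on $\Z^d$, contractibility in the sense of Poirier and Salo \cite{PoSa24}.

\begin{theorem}
Let $G$ be as in Theorem~\ref{thm:MainIntro} and let $\Pi$ be locally solvable. Then $X_\Pi$ contains a nonempty strongly irreducible SFT with the finite extension property. If $G = \Z^d$, this SFT can be taken contractible.
\end{theorem}

This combines Corollary~\ref{cor:SI} and Theorem~\ref{thm:Contractible}. For instance, in every dimension there is a nonempty contractible SFT consisting of proper $4$-colorings.

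The proof has two parts. First we modify the algorithm so that its output displays a sparse colored set of markers, from which the whole output can be recomputed. Turning a given map into an embedding by inserting markers is a classical technique, see \cite{Kr82,Li03,Bl24,Me23}. These works concern $\Z^d$ or amenable groups, and markers only need to be recognized in valid configurations. Our problem is different, since a repair writes valid symbols next to garbage, and a false marker may form on the seam. Erasing it creates a new seam further out. We avoid this regress by making marker recognition \emph{monotone}: there is a symbol $0$ that can be written anywhere without creating a marker. The construction of such markers, in Section~\ref{sec:Signatures}, uses neither amenability nor entropy. The second part, in Section~\ref{sec:Restriction}, shows that a repair can then be isolated from the garbage by a layer of $0$s.

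\section{Preliminaries}

\subsection{Definitions}

Throughout, $G$ is an infinite group with a fixed finite symmetric generating set. We write $d(g,h) = |g^{-1}h|$ for the left-invariant word metric, so the ball of radius $n$ around $g$ is $gB_n$. A set is \emph{$q$-separated} if its distinct elements are at distance more than $q$.

The group acts on $A^G$ by $(gx)_h = x_{g^{-1}h}$. A \emph{subshift} is a closed invariant subset. A \emph{block map} is a continuous equivariant map $f$ between subshifts, and it has \emph{radius} $n$ if $f(x)_g$ depends only on $x|gB_n$. A \emph{pattern} is a map $p : F \to A$ with $F \subset G$. It \emph{occurs at $v$} in $x$ if $x_{vg} = p_g$ for all $g \in F$. It is \emph{globally valid} in a subshift $Y$ if $p = y|F$ for some $y \in Y$.

A partial coloring of $G$ is \emph{$\rho$-proper} if distinct colored cells at distance at most $\rho$ have distinct colors. Let $C_\rho$ be the SFT of $\rho$-proper colorings of all of $G$ with the colors $1, \ldots, |B_\rho|$. Every $\rho$-proper partial coloring with these colors extends to a point of $C_\rho$, because a cell has only $|B_\rho|-1$ other cells within distance $\rho$.

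\begin{definition}
\label{def:Solvable}
A \emph{local algorithm} for $\Pi$ is a block map $\pi : C_\rho \to X_\Pi$, for some $\rho$. The rule is \emph{locally solvable} if it has a local algorithm. The algorithm is \emph{faithful} if no $g \neq 1_G$ fixes every point of $\pi(C_\rho)$.
\end{definition}

For the equivalence with $O(\log^* n)$-round solvability and with continuous solvability, see \cite{Be23}, and \cite{Br17} for grids. Our proofs use only Definition~\ref{def:Solvable}.

\subsection{From repairs to algorithms}

We begin with the easy implications.

\begin{lemma}
\label{lem:RepairMend}
A $t$-repairable rule of radius $r$ is $(t+r)$-mendable.
\end{lemma}

\begin{proof}
Let $\lambda$ be accepted and $v \in G$. Fill the holes arbitrarily to get $x \in A^G$, and repair each cell of $vB_r$ in turn to get $x'$. Let $\mu$ be $x'$ with all holes of $\lambda$ other than $v$ put back. Suppose $gB_r$ has no holes in $\mu$. If $v \in gB_r$, then $g$ was repaired. Otherwise $gB_r$ has no holes in $\lambda$, so $g$ is happy in $x$. In both cases $g$ is happy in $x'$, and thus in $\mu$.
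\end{proof}

The next lemma is the implication proved in \cite{BaHiMeOlRySu22}. We include the argument in our terminology.

\begin{lemma}
\label{lem:MendSolve}
A rule with a mendable restriction is locally solvable.
\end{lemma}

\begin{proof}
Let the restriction have radius $r$ and be $t$-mendable. Whether a given relabeling of $vB_t$ is a valid mend at $v$ depends only on the labels in $vB_{t+2r}$. Thus we can fix an equivariant way of choosing a mend from these labels. Let $\rho = 2t+2r$. Given $c \in C_\rho$, start with the partial labeling that has only holes, go through the colors in order, and mend simultaneously at all cells of the current color. No ball of radius $r$ meets two of the balls modified in one step, so the labeling stays accepted. At the end there are no holes. The number of steps is finite, so this is a block map.
\end{proof}

\begin{lemma}
\label{lem:Completion}
Suppose a rule is $t$-mendable and $\lambda$ is accepted. Then some solution agrees with $\lambda$ on all cells at distance more than $t$ from the holes of $\lambda$.
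\end{lemma}

\begin{proof}
Enumerate the holes of $\lambda$ and mend at each in turn. A cell can only be changed by the finitely many mends within distance $t$ of it. So the labelings converge, and the limit is accepted and has no holes.
\end{proof}

\subsection{A lemma about translates}

\begin{lemma}
\label{lem:Hitting}
For every $q \geq 1$ there are $q$-separated sets $Z, H \subset G$, with $Z$ finite, such that $gZ \cap H \neq \emptyset$ for all $g \in G$.
\end{lemma}

\begin{proof}
Let $Z$ be any $2q$-separated set with $m$ elements, where $m$ is large. Give the cells independent fair bits, and let $H$ be the set of cells $h$ that are the only cell in $hB_q$ with bit $1$. Then $H$ is $q$-separated. The balls of radius $q$ around the cells of $gZ$ are disjoint, so the event $gZ \cap H = \emptyset$ has probability $p = (1-2^{-|B_q|})^m$. It depends only on the bits in $gZB_q$. Hence it shares bits with at most $m^2|B_q|^2$ of these events, itself included. For large $m$ we have $e\,p\,m^2|B_q|^2 \leq 1$. By the Lov\'asz local lemma \cite{ErLo75,AlSp16}, any finitely many of the events can be avoided simultaneously. They are clopen, so by compactness all of them can.
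\end{proof}

\subsection{Colored nets}

Let $R \geq 1$, and let $I$ be a finite set of colors with $|I| \geq |B_{3R}|$. A \emph{marker} is a pair $(u,i) \in G \times I$, and it is \emph{located} at $u$. Two distinct markers $(u,i)$ and $(u',i')$ \emph{conflict} if
\[ d(u,u') \leq R, \qquad \text{or} \qquad d(u,u') \leq 3R \text{ and } i = i'. \]
A \emph{net} is a conflict-free set of markers such that every cell is within distance $R$ of one of them. A net has at most one marker at each cell, so we can view the set $K = K_{R,I}$ of nets as an SFT over the alphabet $I \cup \{\emptyset\}$.

\begin{lemma}
\label{lem:NetExtension}
Every conflict-free set of markers is contained in a net.
\end{lemma}

\begin{proof}
Go through the cells in some order. If a cell has no marker within distance $R$, place one there, using a color that does not appear within distance $3R$.
\end{proof}

Fix an order on $B_R$. For $\kappa \in K$ and $g \in G$, let $s \in B_R$ be the first element such that $\kappa$ has a marker at $gs$, and let $i$ be the color of this marker. We call $g \mapsto (s,i)$ the \emph{schedule} of $\kappa$. It is given by a block map.

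\begin{lemma}
\label{lem:Schedule}
The schedule of a net is an $R$-proper coloring. If $G$ is abelian, it is $3R$-proper.
\end{lemma}

\begin{proof}
If $g \neq g'$ have the same value $(s,i)$, then $(gs,i)$ and $(g's,i)$ are distinct markers of the net, so $d(gs,g's) > 3R$. In general $d(gs,g's) \leq d(g,g') + 2R$, and in an abelian group $d(gs,g's) = d(g,g')$.
\end{proof}

\section{Monotone signatures}
\label{sec:Signatures}

In this section and the next, we fix a rule $\Pi$ and a local algorithm $\pi : C_\rho \to X_\Pi$, and write $Y = \pi(C_\rho)$. Let $r \geq 1$ be at least as large as $\rho$, the radius of $\pi$ and the radius of $\Pi$.

\subsection{Prescribing outputs}

If $p = \pi(c)|F$, we call $c|FB_r$ a \emph{lift} of $p$. Every point of $C_\rho$ that extends the lift is mapped by $\pi$ to a configuration that extends $p$.

\begin{lemma}
\label{lem:Glue}
Consider any family of globally valid patterns of $Y$ whose domains are pairwise at distance more than $3r$, and a lift of each. The union of the lifts is a $\rho$-proper partial coloring. In particular, the union of the patterns is globally valid in $Y$.
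\end{lemma}

\begin{proof}
Each lift is $\rho$-proper, and their domains are pairwise at distance more than $r \geq \rho$.
\end{proof}

If $Y$ has more than one point, at least two symbols appear in it. We then fix two such symbols and name them $0$ and $1$. By Lemma~\ref{lem:Glue}, every pattern over $\{0,1\}$ with a $3r$-separated domain is globally valid in $Y$.

\begin{lemma}
\label{lem:Kernel}
If $Y$ has more than one point, the elements of $G$ that fix every point of $Y$ form a finite normal subgroup.
\end{lemma}

\begin{proof}
They form the kernel of an action. If $|g| > 3r$, some $y \in Y$ has $y_{1_G} = 0$ and $y_g = 1$, and then $gy \neq y$.
\end{proof}

The following will let us read off the exact location of a marker.

\begin{lemma}
\label{lem:Witness}
Suppose $\pi$ is faithful and $f \neq 1_G$. There are infinitely many $s \in G$ such that some $y \in Y$ has $y_s \neq 0$ and $y_{fs} \neq y_s$.
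\end{lemma}

\begin{proof}
Let
\[ \Gamma = \{ \gamma \in G \mid \forall y \in Y: y_{1_G} \neq 0 \implies y_\gamma = y_{1_G} \}. \]
By shift invariance, $\gamma \in \Gamma$ and $y_g \neq 0$ imply $y_{g\gamma} = y_g$, for all $g \in G$ and $y \in Y$. Thus $\Gamma$ is closed under products. It contains $1_G$, and it is contained in $B_{3r}$ by Lemma~\ref{lem:Glue}, so it is a finite subgroup. It follows that $y_{g\gamma} = y_g$ for all $\gamma \in \Gamma$, $g \in G$ and $y \in Y$. Indeed, either both symbols are $0$, or we can apply the above to $\gamma$ or to $\gamma^{-1}$.

The set in the statement is $\Sigma = \{s \mid s^{-1}fs \notin \Gamma\}$. Suppose it is finite. Then $f$ has finitely many conjugates, so its centralizer has finite index and is infinite. Since $\Sigma$ is invariant under left multiplication by the centralizer, it must be empty. But then $y_{fs} = y_{s(s^{-1}fs)} = y_s$ for all $s \in G$ and $y \in Y$, contradicting faithfulness.
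\end{proof}

\subsection{Encoding a net}

\begin{proposition}
\label{prop:Encoding}
Suppose $\pi$ is faithful. Then there are $R$ and $I$ with $|I| \geq |B_{3R}|$, a block map $\psi : K_{R,I} \to Y$, and patterns $w_i$ for $i \in I$, such that
\begin{enumerate}
\item the domain of $w_i$ is contained in $B_R$, and $w_i$ does not use the symbol $0$;
\item for every net $\kappa$, the pattern $w_i$ occurs at $v$ in $\psi(\kappa)$ if and only if $(v,i) \in \kappa$.
\end{enumerate}
\end{proposition}

We call $w_i$ the \emph{signature} of the color $i$. It has three parts. A header gives the approximate location of the marker, a set of witnesses gives the exact location, and the remaining cells give the color.

\begin{proof}
\emph{The header.} Take $Z$ and $H$ from Lemma~\ref{lem:Hitting} with $q = 3r$. Put
\[ z = \max_{g \in Z} |g|, \qquad \sigma = 2z+3r, \qquad L = 6\sigma+2, \qquad S = H \cap B_L. \]

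\emph{The witnesses.} For each $f \in B_{2L} \setminus \{1_G\}$, use Lemma~\ref{lem:Witness} to choose $s_f \in G$ and a globally valid pattern $e_f$ of $Y$ with domain $P_f = \{s_f, fs_f\}$, such that
\begin{equation}
\label{eq:Witness}
e_f(s_f) \neq 0, \qquad e_f(fs_f) \neq e_f(s_f).
\end{equation}
There are infinitely many choices for each $s_f$. Choosing them one at a time, we can arrange that the sets $P_f$ are at distance more than $2L$ from each other and from $B_L$. Let $n_0 \geq L$ be such that $B_{n_0}$ contains all of them.

\emph{The colors.} Let $n \geq n_0$ be large, let $R = 4n$, and let $W$ be a maximal $2L$-separated subset of $B_n \setminus B_{n_0+2L}$. Then
\[ |W| \geq \frac{|B_n| - |B_{n_0+2L}|}{|B_{2L}|}, \qquad |B_{3R}| \leq |B_n|^{12}. \]
Let $I$ be the set of subsets of $W$ with exactly $\lfloor |W|/2 \rfloor$ elements, so that $|I| \geq 2^{\lfloor |W|/2 \rfloor}$. Since $|B_n| \to \infty$, we can fix $n$ so that $|I| \geq |B_{3R}|$.

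Let $F = S \cup W \cup \bigcup_f P_f \subset B_n$. For $i \in I$, let $m_i$ be the pattern on $F$ that is $1$ on $S \cup i$, is $0$ on $W \setminus i$, and agrees with $e_f$ on each $P_f$. It is globally valid in $Y$ by Lemma~\ref{lem:Glue}. The signature $w_i$ is the restriction of $m_i$ to
\[ S \cup i \cup \{s_f \mid f \in B_{2L} \setminus \{1_G\}\}. \]
The first item holds by \eqref{eq:Witness}.

\emph{The map.} Fix a lift of each $m_i$, and a lift of the all-$0$ pattern on $Z$. Let $\kappa$ be a net. Its schedule is $\sigma$-proper by Lemma~\ref{lem:Schedule}, as $\sigma \leq R$. Call a cell \emph{reserved} if it belongs to $uF$ for some marker $(u,i) \in \kappa$, and \emph{free} if it is at distance more than $\sigma$ from all reserved cells.

Go through the values of the schedule in a fixed order. In each step, select all free cells with the current value that are at distance more than $\sigma$ from the cells selected earlier. The result is a $\sigma$-separated set $J$ of free cells, and every free cell is within distance $\sigma$ of $J$.

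We now ask for the pattern $m_i$ at $u$ for each $(u,i) \in \kappa$, and for $0$s on $gZ$ for each $g \in J$. Two different sets $uF$ are at distance more than $R - 2n \geq 2L$. A set $gZ$ is at distance more than $\sigma - 2z = 3r$ from the other such sets and from the reserved cells. By Lemma~\ref{lem:Glue}, the corresponding translates of the fixed lifts form a $\rho$-proper partial coloring. Go through the values of the schedule again, and give each uncolored cell with the current value the least color that does not appear within distance $\rho$. Since $\sigma \geq \rho$, this produces a point $c \in C_\rho$. We set $\psi(\kappa) = \pi(c)$. The procedure has finitely many steps, each given by a block map, so $\psi$ is a block map.

\emph{Decoding.} Let $y = \psi(\kappa)$. If $(v,i) \in \kappa$, then $m_i$, and thus $w_i$, occurs at $v$ in $y$. Conversely, suppose $w_i$ occurs at $v$ in $y$.

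We claim that $\kappa$ has a marker within distance $2L$ of $v$. Suppose not. Then $vB_L$ meets no header $uS$. The remaining reserved cells come in pieces of size one or two, namely the cells of the sets $uW$ and the sets $uP_f$. These pieces are pairwise at distance more than $2L$. So $vB_L$ contains at most two reserved cells. Since $G$ is infinite, there is a geodesic of length $4\sigma+2$ starting at $v$. The balls of radius $\sigma$ around its endpoints and its midpoint are disjoint and contained in $vB_L$. One of them has no reserved cells, so its center is free. Thus some $g \in J$ satisfies $d(v,g) \leq 5\sigma+2$, and $v^{-1}gZ \subset B_L$. This translate of $Z$ meets $H$, so it meets $S$. Therefore $gZ$ meets $vS$. This is a contradiction, as $y$ is $0$ on $gZ$ and $1$ on $vS$.

So we have $v = uf$ with $(u,j) \in \kappa$ and $f \in B_{2L}$. Suppose $f \neq 1_G$. The occurrence of $w_i$ at $v$ puts the symbol $e_f(s_f)$ at the cell $vs_f = ufs_f$. The occurrence of $m_j$ at $u$ puts $e_f(fs_f)$ at the same cell, contradicting \eqref{eq:Witness}. Thus $v = u$. Finally, $y$ is $1$ on $ui$ and $0$ on $u(W \setminus j)$, so $i \subset j$. These sets have the same size, so $i = j$.
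\end{proof}

\section{The repairable restriction}
\label{sec:Restriction}

Assume that $\pi$ is faithful, and take $R, I, \psi$ and the signatures from Proposition~\ref{prop:Encoding}. Choose $E$ so that $\psi(\kappa)|gB_r$ depends only on the markers of $\kappa$ located in $gB_E$.

For an arbitrary $x \in A^G$, the set of \emph{detected} markers is
\[ \Det(x) = \{ (u,i) \mid w_i \text{ occurs at } u \text{ in } x \}. \]
It may of course contain conflicts. The \emph{support} of a marker $(u,i)$ is the translate by $u$ of the domain of $w_i$, which is a subset of $uB_R$. Let $N_g(x)$ be the set of detected markers located in $gB_{E+R}$.

\begin{definition}
\label{def:Rule}
In the rule $\Pi'$, a cell $g$ is happy in $x$ if the following hold:
\begin{itemize}
\item[(H1)] no two detected markers located in $gB_{E+4R}$ conflict;
\item[(H2)] every cell of $gB_E$ is within distance $R$ of a marker of $N_g(x)$;
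\item[(H3)] for every net $\kappa \supset N_g(x)$, we have $x|gB_r = \psi(\kappa)|gB_r$.
\end{itemize}
\end{definition}

These conditions depend only on $x|gB_{r'}$, where $r' = E+5R$, and they are shift invariant. So $\Pi'$ is a local rule of radius $r'$.

\begin{lemma}
\label{lem:Solutions}
We have $X_{\Pi'} = \psi(K)$, and $\psi : K \to X_{\Pi'}$ is a conjugacy. In any configuration, a cell that is happy for $\Pi'$ is happy for $\Pi$.
\end{lemma}

\begin{proof}
Let $x = \psi(\kappa)$. Then $\Det(x) = \kappa$ by Proposition~\ref{prop:Encoding}, so $\psi$ is injective, and (H1) and (H2) hold at every $g$. Let $\kappa' \supset N_g(x)$ be a net. By (H2), a marker located in $gB_E$ either belongs to $N_g(x)$ or conflicts with one of its elements. So $\kappa$ and $\kappa'$ have the same markers in $gB_E$, and (H3) follows.

Conversely, if all cells of $x$ are happy, then $\Det(x)$ is a net by (H1) and (H2), and $x = \psi(\Det(x))$ by (H3).

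Finally, if $g$ is happy for $\Pi'$, then $N_g(x)$ is conflict-free, and thus contained in a net. By (H3), the pattern $x|gB_r$ is globally valid in $Y \subset X_\Pi$.
\end{proof}

\begin{lemma}
\label{lem:Repair}
The rule $\Pi'$ is $t$-repairable for $t = r'+5R$.
\end{lemma}

\begin{proof}
Let $x \in A^G$ and $v \in G$. Let $\mathcal H$ be the set of cells that are happy in $x$, and let
\[ N = \bigcup_{g \in \mathcal H} N_g(x). \]
This set is conflict-free. Namely, a detected marker that conflicts with an element of $N_g(x)$ is located in $gB_{E+4R}$, which (H1) forbids when $g \in \mathcal H$. By Lemma~\ref{lem:NetExtension} there is a net $\kappa \supset N$. Let $y = \psi(\kappa)$.

Let $T$ be the union of $\mathcal H B_r$ and the supports of the markers in $N$. Then $x|T = y|T$. On $\mathcal H B_r$ this is (H3), and on the supports it holds because the markers of $N$ are detected in both $x$ and $y$. Define
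\[ x'_g = \begin{cases}
y_g & \text{if } g \in T \cup vB_{r'}, \\
0 & \text{if } g \in vB_t \setminus (T \cup vB_{r'}), \\
x_g & \text{otherwise.}
\end{cases} \]
Then $x'$ agrees with $x$ on $T$ and outside $vB_t$. It agrees with the solution $y$ on $vB_{r'}$, so $v$ is happy in $x'$.

Signatures do not use the symbol $0$, so the support of a marker detected in $x'$ avoids the cells in the second case of the definition. This has two consequences for a marker $M \in \Det(x')$.
\begin{itemize}
\item[(a)] If the support of $M$ is disjoint from $vB_{r'}$, then $x'$ agrees with $x$ on it, so $M \in \Det(x)$.
\item[(b)] If the support of $M$ is contained in $vB_t$, then $x'$ agrees with $y$ on it, so $M \in \Det(y) = \kappa$.
\end{itemize}

Now let $g \in \mathcal H$. We check that $g$ is happy in $x'$. Since $x'|T = x|T$, we have $N_g(x') \supset N_g(x)$ and $x'|gB_r = x|gB_r$. So (H2) and (H3) are inherited from $x$.

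For (H1), suppose $M, M' \in \Det(x')$ are located in $gB_{E+4R}$ and conflict. If both supports are disjoint from $vB_{r'}$, then $M, M' \in \Det(x)$ by (a), contradicting $g \in \mathcal H$. So suppose the support of $M$ meets $vB_{r'}$. Then $M$ is located in $vB_{r'+R}$ and $M'$ in $vB_{r'+4R}$, so both supports are contained in $vB_t$. By (b) we have $M, M' \in \kappa$. This is impossible, since $\kappa$ is a net.
\end{proof}

The last two lemmas give the following.

\begin{theorem}
\label{thm:Faithful}
On every infinite finitely generated group, a rule with a faithful local algorithm has a repairable restriction, whose set of solutions is conjugate to an SFT of nets $K_{R,I}$.
\end{theorem}

\begin{theorem}
\label{thm:Main}
Suppose $G$ has no nontrivial finite normal subgroup. Then a rule is locally solvable if and only if it has a repairable restriction, if and only if it has a mendable restriction.
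\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:RepairMend} and~\ref{lem:MendSolve}, it is enough to find a repairable restriction of a locally solvable rule. If $Y$ has more than one point, the algorithm is faithful by Lemma~\ref{lem:Kernel}, and Theorem~\ref{thm:Faithful} applies. Otherwise $Y$ consists of one constant configuration, with value $a$, say. Declare $g$ happy if all cells of $gB_r$ are labeled $a$. This is a restriction, and writing $a$ on $vB_r$ is a repair at $v$.
\end{proof}

\begin{remark}
\label{rem:Tori}
Let $\Lambda \leq G$ be a subgroup such that $G \to \Lambda \backslash G$ is injective on every ball of radius $t+2r'$. Then $\Pi'$ is $t$-repairable also on the graph $\Lambda \backslash G$. Indeed, lift a labeling to $G$, repair it at one lift of the given vertex, and copy the modified ball back down. Only cells within distance $t+r'$ are affected, and they see the same patterns as their lifts. In particular, on $\Z^d$ the same restriction works on all sufficiently large oriented tori, whatever their side lengths.
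\end{remark}

\section{Gluing properties}

A subshift is \emph{strongly irreducible} if for some $q$, the union of any two globally valid patterns with domains at distance more than $q$ is globally valid. An SFT has the \emph{finite extension property} \cite{BrMcPa18} if for some defining local rule and some $q$, every pattern on a set $D$ that extends to $DB_q$ without containing a forbidden pattern is globally valid.

\begin{corollary}
\label{cor:SI}
Suppose $G$ has no nontrivial finite normal subgroup and $\Pi$ is locally solvable. Then $X_\Pi$ contains a nonempty strongly irreducible SFT with the finite extension property.
\end{corollary}

\begin{proof}
Let $\Pi'$ be a $t$-mendable restriction of radius $r'$. Applying Lemma~\ref{lem:Completion} to the labeling with only holes shows that $X_{\Pi'} \neq \emptyset$. A pattern on $DB_t$ without forbidden patterns is an accepted partial labeling, and its holes are at distance more than $t$ from $D$. So the same lemma gives the finite extension property. Finally, let $x, y \in X_{\Pi'}$ and $d(D,D') > 2t+2r'$. The partial labeling that agrees with $x$ on $DB_t$ and with $y$ on $D'B_t$, and has holes elsewhere, is accepted. Its completion agrees with $x$ on $D$ and with $y$ on $D'$.
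\end{proof}

Following Poirier and Salo \cite{PoSa24}, a subshift $X$ is \emph{contractible} if there is a block map $h : \{0,1\}^G \times X \times X \to X$ with $h(0^G,x,y) = x$ and $h(1^G,x,y) = y$ for all $x, y \in X$. This property is invariant under conjugacy. They show that on $\Z^d$, the contractible SFTs are the subshifts with the map extension property of Meyerovitch \cite{Me23}. The proof below adapts their greedy construction of such a map $h$ for proper colorings.

\begin{theorem}
\label{thm:Contractible}
If $\Pi$ is a locally solvable rule on $\Z^d$, then $X_\Pi$ contains a nonempty contractible SFT, which is the set of solutions of a repairable restriction.
\end{theorem}

\begin{proof}
The set of solutions of the restriction in the proof of Theorem~\ref{thm:Main} is a single point or is conjugate to $K$. So it suffices to show that $K$ is contractible. Let $\tau \in \{0,1\}^{\Z^d}$ and $\kappa, \kappa' \in K$. Keep the markers $(u,i) \in \kappa$ such that $\tau$ is $0$ on $u + B_{3R}$, and the markers $(u,i) \in \kappa'$ such that $\tau_u = 1$. Markers of the two kinds are at distance more than $3R$, so the kept set is conflict-free.

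Now go through the values of the schedule of $\kappa$. At each cell with the current value and no marker within distance $R$, add a marker with the first color that does not appear within distance $3R$. By Lemma~\ref{lem:Schedule}, markers added in the same step are at distance more than $3R$, so no conflicts arise. The result is a net $h(\tau,\kappa,\kappa')$, and $h$ is a block map. If $\tau$ is constant, the kept set is already the net $\kappa$ or $\kappa'$, and nothing is added.
\end{proof}

\section{Finite normal subgroups}

We now show that Theorem~\ref{thm:Main} fails on some groups. A finite normal subgroup can help an algorithm to break symmetry, even when this leaves no trace in the output. Let
\[ G = \langle \alpha, \beta, \zeta \mid \alpha\beta = \beta\alpha\zeta,\ \zeta^2 = 1,\ \zeta \text{ central} \rangle, \]
which is the discrete Heisenberg group with its center reduced modulo $2$. We use the generators $\alpha^{\pm 1}, \beta^{\pm 1}, \zeta$. Then the projection $G \to G/\langle \zeta \rangle = \Z^2$ does not increase distances, where $\Z^2$ has the $\ell^\infty$ metric.

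Consider the rule $\Pi$ with labels $x_g = (p_g,q_g) \in (\Z/2\Z)^2$, in which $g$ is happy if $x_{g\zeta} = x_g$ and
\begin{equation}
\label{eq:Square}
p_g + q_{g\alpha} + p_{g\beta} + q_g = 1.
\end{equation}
Thus solutions are labelings of the edges of the grid $\Z^2$ by bits, with an odd sum around every unit square.

\begin{theorem}
\label{thm:Counterexample}
This rule is locally solvable on $G$, but has no mendable restriction.
\end{theorem}

\begin{proof}
Given $c \in C_1$, let $\epsilon(g) = 0$ if $c_g < c_{g\zeta}$, and $\epsilon(g) = 1$ otherwise. Then $\epsilon(g\zeta) = \epsilon(g)+1$. Put $p_g = \epsilon(g)+\epsilon(g\alpha)$ and $q_g = \epsilon(g)+\epsilon(g\beta)$. These labels are constant on cosets of $\langle \zeta \rangle$, and the left side of \eqref{eq:Square} equals $\epsilon(g\alpha\beta)+\epsilon(g\beta\alpha) = 1$. So $\Pi$ is locally solvable.

If $n$ is odd, no solution is $n\Z^2$-periodic as a labeling of $\Z^2$. Indeed, summing \eqref{eq:Square} over the $n \times n$ torus counts every edge twice, and would give $0 = n^2 \pmod 2$.

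Suppose $\Pi'$ is a $t$-mendable restriction of radius $r'$. We construct such a periodic solution, by the usual argument for producing periodic points from the finite extension property (compare \cite{PoSa24}). Let $n$ be large and odd. Let $U_1, \ldots, U_4 \subset \Z^2$ be the boxes whose two sides are chosen from the intervals $[-n/3,n/3]$ and $[n/6,5n/6]$. For each $j$, the $n\Z^2$-translates of $U_j$ are pairwise at distance more than $2r'$. The translates of the four boxes cover $\Z^2$, even after a border of width $3t$ is removed from each.

We define $n\Z^2$-periodic partial labelings $\lambda_0, \ldots, \lambda_4$ of $\Z^2$, whose pullbacks to $G$ are accepted by $\Pi'$. Let $\lambda_0$ have only holes. Given $\lambda_{j-1}$, let $\lambda$ be obtained from it by erasing all labels within distance $t$ of a hole. By Lemma~\ref{lem:Completion}, some $y \in X_{\Pi'}$ extends the pullback of $\lambda$. As $y \in X_\Pi$, it is itself a labeling of $\Z^2$. Let $\lambda_j$ be the union of $\lambda$ and the $n\Z^2$-translates of $y|U_j$. These agree where they overlap, since $\lambda$ is periodic. The projection of a ball of radius $r'$ meets at most one translate of $U_j$. So on the labeled part of this ball, $\lambda_j$ agrees with a translate of $y$. Hence $\lambda_j$ is accepted.

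After a box has been labeled, it loses a border of width at most $t$ in each of at most three later steps. So $\lambda_4$ has no holes. It is an $n\Z^2$-periodic solution of $\Pi$, a contradiction.
\end{proof}

We end with two questions that our method does not answer.

\begin{question}
Which groups with a nontrivial finite normal subgroup satisfy the conclusion of Theorem~\ref{thm:Main}?
\end{question}

\begin{question}
Does Theorem~\ref{thm:Contractible} hold on all finitely generated torsion-free groups?
\end{question}

For the latter, the only obstacle in our proof is that on a nonabelian group, Lemma~\ref{lem:Schedule} does not give a $3R$-proper schedule.

\end{document}
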